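\documentclass[amsmath,amssymb,pra]{revtex4}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Phonon-mediated decay of a slow atom at a warm surface to all orders in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We treat the collision of a slow atom with a thermally vibrating surface without expanding in the atom--phonon coupling and without restricting the number of phonons. The surface potential may have a van der Waals tail and any number of bound levels. The phonon spectrum is gapless and ohmic, with a smooth cutoff. We prove that, at every nonzero surface temperature and every coupling strength, the probability of an inelastic collision (adsorption, heating, or cooling) is $P=4bk+O(k^2\ln^2k)$, where $k$ is the incident wave number and the length $b$ is finite and strictly positive. The law holds even when a bound level lies exactly at the dissociation threshold, where the golden rule diverges. We also prove that $P>0$ at every incident energy, which excludes, for neutral atoms in this model, the perfectly reflecting phase predicted by variational theory. It follows that the total decay rate of a sufficiently cold gas is linear in the gas temperature.
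\end{abstract}

\maketitle

\section{Introduction}

Cold atoms can now be held and probed within a fraction of a wavelength from a dielectric. The dielectric is usually far hotter than the atoms, and its vibrations can adsorb them, heat them, and broaden their translational levels. The rates of these processes are normally obtained from the golden rule \cite{Gortel}. Le Kien \textit{et al.} derived a master equation for the translational states, valid to second order in the coupling, and evaluated its rates for cesium near silica \cite{LeKien}. For a cold gas they found adsorption and heating rates that grow as the square root of the gas temperature, with adsorption about twice as fast as heating. H\"ummer \textit{et al.} later calculated the linewidths caused by nanofiber phonons, also perturbatively \cite{Hummer}. At the lowest energies $E$, quantum reflection keeps the atom away from the surface \cite{Friedrich}. In lowest order this makes the sticking probability proportional to $\sqrt{E}$ \cite{LJD}, as observed for hydrogen on liquid helium \cite{Yu}.

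Whether the $\sqrt{E}$ law survives beyond perturbation theory has long been disputed. Brenig obtained it by assuming that the exact optical potential has a short range and a finite limit at threshold \cite{Brenig}. Martin \textit{et al.} argued that strong coupling removes quantum reflection \cite{Martin}. Clougherty and Kohn established the law at any coupling, but at zero temperature, with a gap in the phonon spectrum and at most one phonon \cite{CK}. Mody \textit{et al.} extended the argument to warm targets by $R$-matrix theory, using energy averages and a random-sign hypothesis for overlapping resonances \cite{Mody}. Their physical picture, that decoherence prevents a threshold resonance from building up, is the one that we make precise. In contrast, Zhang and Clougherty found variationally that gapless ohmic phonons change the exponent \cite{ZC}, and that a warm surface becomes perfectly reflecting below a critical energy \cite{CZ}. The rigorous studies of thermal boson fields known to us concern weak coupling \cite{JP,FM,Hasler} or confined systems \cite{Moller}, and do not give a threshold law.

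In this paper, we take the Hamiltonian of Refs.~\cite{LeKien,CZ}, with a smooth phonon cutoff, and keep all atomic states and all phonon numbers. We prove that, at any nonzero temperature and any coupling strength, the inelastic probability is $4bk+O(k^2\ln^2k)$ with $0<b<\infty$, and that it never vanishes at $k>0$. We assume nothing about the optical potential, about resonances, or about their statistics. The main step is a lower bound on the number of phonons that an atom must produce while it stays near the surface.

Section~\ref{sec:model} specifies the model. Section~\ref{sec:dynamics} contains the estimates for the exact scattering state. Section~\ref{sec:results} gives the threshold law, the decay rates, and the limits of the treatment, and Sec.~\ref{sec:summary} concludes.

\section{Description of the model system}
\label{sec:model}

We consider the motion of one atom of mass $m$ along the normal to the surface. Until Sec.~\ref{sec:rates} we set $\hbar=2m=1$ and fix an arbitrary unit of length.

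\subsection{Surface-induced potential}

The atom moves in the region $x>0$, with an impenetrable wall at $x=0$. Its Hamiltonian is $H_A=p^2+U(x)$, and it couples to the surface displacement through a function $F(x)$. Both functions are real, and we require that
\begin{equation}
|U|,\ |F|,\ |F'|,\ |F''|\le \mathrm{const}\times(1+x)^{-3}.
\label{decay}
\end{equation}
We also require that $F$ is not identically zero, and that $U=0$ almost everywhere on the set where $F=0$. There is no condition on the size of $F$ or on the bound levels of $H_A$.

An example is the silica--cesium potential $Ae^{-\alpha x}-C_3/x^3$ of Ref.~\cite{LeKien}, with $F=-U'$. We put the wall inside its repulsive barrier, which removes the unphysical divergence at the origin, and measure $x$ from the wall.

\subsection{Atom--phonon interaction}

The total Hamiltonian is
\begin{equation}
H=H_A+H_B+F(x)\,x_s,
\label{H}
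\end{equation}
where $H_B$ describes harmonic phonons and the surface displacement $x_s$ is linear in the phonon operators. The phonons are initially at temperature $T$. They affect the atom only through the spectrum $S$ defined by $\langle x_s(t)x_s(0)\rangle=\int S(\omega)e^{-i\omega t}d\omega$. We assume that $\sqrt S$ is absolutely continuous and that
\begin{equation}
S(\omega)>0\ \text{for all real }\omega,\qquad
\sigma_0^2=\int S\,d\omega<\infty,\qquad
\sigma_1^2=\int\Big(\frac{d\sqrt S}{d\omega}\Big)^2d\omega<\infty .
\label{bath}
\end{equation}
These conditions hold at every $T>0$ for the Debye model with a rounded edge,
\begin{equation}
S(\omega)=\frac{3}{2M\omega_D^3}\,\frac{\omega}{1-e^{-\omega/k_BT}}\,\frac{1}{1+(\omega/\omega_D)^{2q}}.
\label{debye}
\end{equation}
Here $M$ is the mass of a particle of the solid, $\omega_D$ is the Debye frequency, and the integer $q\ge2$ may be as large as we like. The conditions also hold for an ohmic bath with an exponential or Gaussian cutoff.

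We use the standard representation of the thermal state as a vacuum $\Omega$ of modes $b(\omega)$ with frequencies of both signs \cite{AW,JP}. A quantum of negative frequency represents a phonon taken from the solid, and we call all the quanta phonons. The evolution is generated by
\begin{equation}
\cL=p^2+\cL_B+V,\qquad V=U+FX,
\end{equation}
where $\cL_B=\int\omega\, b^\dagger b\,d\omega$ and $X=\int\sqrt S\,(b+b^\dagger)\,d\omega$. We introduce
\begin{equation}
a(s)=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{i\omega s}b(\omega),\qquad
g(s)=\int\frac{d\omega}{\sqrt{2\pi}}\,e^{i\omega s}\sqrt{S(\omega)},\qquad
a[h]=\int h^*(s)a(s)\,ds .
\end{equation}
Then $X=a[g]+a^\dagger[g]$. Free phonons move with unit speed toward larger $s$, so that $s$ measures the time since emission. We have $\int|g|^2ds=\sigma_0^2$ and $\int s^2|g|^2ds=\sigma_1^2$, and hence $g$ is integrable. The total phonon number is denoted by $N$.

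For a state $v$, the symbol $v(x)$ denotes the vector in the phonon space at position $x$, and $\|v\|^2=\int\|v(x)\|^2dx$. A function of $x$ alone is identified with its product with $\Omega$.

\subsection{Elastic reflection amplitude}

The operator $\cL_B$ gives the energy gained by the solid, and $\Omega$ is its only eigenvector. The vacuum channel is therefore the elastic channel. Let $\chi_k(x)=\sin(kx)/k$, with $\chi_0(x)=x$, and let $z=k^2+i\eta$ with $\eta>0$. Stationary scattering theory \cite{GW} gives the elastic reflection amplitude $r=1-2ik\tau(k)$, where $\tau(k)$ is the limit as $\eta\to0$ of
\begin{equation}
\tau(k,\eta)=\langle\chi_k,V\chi_k\rangle+\langle V\chi_k,(z-\cL)^{-1}V\chi_k\rangle .
\label{tau}
\end{equation}
The existence of this limit is part of what we prove. The probability of an inelastic collision is
\begin{equation}
P(k)=1-|r|^2=-4k\im\tau(k)-4k^2|\tau(k)|^2 .
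\label{P}
\end{equation}
It includes adsorption, heating, and cooling by any number of phonons.

\section{Dynamics of the atom at arbitrary coupling}
\label{sec:dynamics}

We introduce a weighted evolution in subsection \ref{sec:A} and estimate its scattering state in subsection \ref{sec:B}. We bound the phonon production from below in subsection \ref{sec:C}, and pass to real and low energies in subsection \ref{sec:D}.

We fix an arbitrary $k_0>0$ and take $0<k\le k_0$. The letters $C$ and $c$ denote positive constants that may change from line to line and depend only on $U$, $F$, $S$, and $k_0$. In particular, they do not depend on $k$, on $\eta$, or on the parameters $\ell$ and $\gamma$ introduced next.

\subsection{Evolution with weighted phonons}
\label{sec:A}

An adsorbed atom goes on exchanging phonons for a very long time, but these late events have no bearing on $r$. We suppress them by a change of weights that leaves $\Omega$ unchanged. It is a variant of the complex translation of Jak\v{s}i\'c and Pillet \cite{JP} that needs no analyticity of $S$.

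With $\mu=8\sigma_1^2\sup F^2$, we take
\begin{equation}
\ell\ge1,\qquad 0<\gamma\le\frac{1}{2\ell(1+\mu)},\qquad 0<\eta\le\frac1\ell ,
\label{param}
\end{equation}
and define
\begin{equation}
w(s)=\frac{1}{1+s^2/\ell^2},\qquad \theta(s)=\ell\arctan\frac{s}{\ell},\qquad j(s)=e^{-\gamma\theta(s)},
\end{equation}
\begin{equation}
N_w=\int w\,a^\dagger a\,ds,\qquad \Theta=\exp\Big(-\gamma\int\theta\,a^\dagger a\,ds\Big).
\end{equation}
The operator $N_w$ counts the phonons in a time window of width $\ell$. We note that $\theta'=w$, $|w'|\le w/\ell$, and $\gamma|\theta|\le\pi/4$. The transformed generator is
\begin{equation}
\cL_\gamma=\Theta\cL\Theta^{-1}=p^2+B+V_\gamma,
\end{equation}
where
\begin{equation}
B=\cL_B-i\gamma N_w,\qquad V_\gamma=U+FX_\gamma,\qquad X_\gamma=a^\dagger[jg]+a[g/j].
\end{equation}

The Schwarz inequality gives $\|a[h]v\|\le(\int|h|^2w^{-1}ds)^{1/2}\|N_w^{1/2}v\|$, and the commutation relation gives $\|a^\dagger[h]v\|\le\|a[h]v\|+\|h\|\|v\|$. Since $\int|g|^2w^{-1}ds\le\sigma_0^2+\sigma_1^2$, we have
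\begin{equation}
\|a[g/j]v\|\le C\|N_w^{1/2}v\|,\qquad \|X_\gamma v\|\le C\big(\|v\|+\|N_w^{1/2}v\|\big).
\label{field}
\end{equation}
These bounds also hold at each $x$ separately.

The non-Hermitian part of the coupling is $\im\langle v,V_\gamma v\rangle=2\im\langle Fv,a[g\sinh\gamma\theta]v\rangle$. From $|\theta|\le(\pi/2)|s|\sqrt w$ and $\gamma|\theta|\le\pi/4$ we get $|\sinh\gamma\theta|\le2\gamma|s|\sqrt w$. Hence
\begin{equation}
|\im\langle v,V_\gamma v\rangle|\le4\gamma\sigma_1\|Fv\|\,\|N_w^{1/2}v\|
\le\frac\gamma2\|N_w^{1/2}v\|^2+8\gamma\sigma_1^2\|Fv\|^2 .
\label{nonherm}
\end{equation}

Because $F$ is bounded, the Dyson series for $e^{-i\cL t}$ converges on the dense set of states in which all exponential moments of $N$ are finite, and it maps this set into itself. So do $\Theta^{\pm1}$, because $\theta$ is bounded. On this set we define $K_t=\Theta e^{-i\cL t}\Theta^{-1}$. Equation (\ref{nonherm}) yields
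\begin{equation}
-3\gamma\|N_w^{1/2}K_tv\|^2-2\mu\gamma\|K_tv\|^2\le\frac{d}{dt}\|K_tv\|^2\le2\mu\gamma\|K_tv\|^2 .
\label{normrate}
\end{equation}
Thus $K_t$ extends to a semigroup on the whole space, with generator $-i\cL_\gamma$ and with $\|K_t\|\le e^{t/2\ell}$ for $t\ge0$.

Integrating the Heisenberg equation for $a(s)$, we obtain the pull-through formula
\begin{equation}
a(s)e^{-i\cL t}=e^{-i\cL t}a(s-t)-i\int_0^t g(s-t')\,e^{-i\cL t'}Fe^{-i\cL(t-t')}dt' .
\label{pull}
\end{equation}
After conjugation with $\Theta$ it becomes
\begin{equation}
a(s)K_t=\frac{j(s)}{j(s-t)}K_t\,a(s-t)-ij(s)\int_0^t g(s-t')\,K_{t'}FK_{t-t'}\,dt' .
\end{equation}
For $0\le t\le\ell$ we have $j(s)\le j(s-t)$ and $w(s)\le e\,w(s-t)$. Multiplying by $\sqrt{w(s)}$ and taking the norm in $s$, we find
\begin{equation}
\|N_w^{1/2}K_tv\|\le C\big(\|N_w^{1/2}v\|+t\|v\|\big)\qquad(0\le t\le\ell).
\label{Ngrowth}
\end{equation}
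By continuity, Eqs.~(\ref{normrate}) and (\ref{Ngrowth}) extend to all states with a finite mean phonon number.

\subsection{Scattering state}
\label{sec:B}

We define the weighted scattering state by
\begin{equation}
\Phi=\chi_k+\phi,\qquad \phi=\Theta(z-\cL)^{-1}V\chi_k=-i\int_0^\infty e^{izt}\,\Theta\psi(t)\,dt,
\label{Phi}
\end{equation}
where $\psi(t)=e^{-i\cL t}V\chi_k$. Since $\Theta$ is unbounded, we first check that the integral converges for every $\eta>0$.

We apply Eq.~(\ref{pull}) repeatedly to $a(s_1)\cdots a(s_\nu)\psi(t)$. Each $a(s_i)$ either produces one insertion of $F$ between unitary operators or acts on $V\chi_k$, which contains at most one phonon. Therefore
\begin{equation}
\|a(s_1)\cdots a(s_\nu)\psi(t)\|\le C\prod_{i=1}^{\nu} d_t(s_i),\qquad
d_t(s)=|g(s-t)|+\sup|F|\int_{s-t}^{s}|g|\,ds' .
\end{equation}
Normal ordering then gives, for any function $h\ge0$,
\begin{equation}
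\Big\langle\psi(t),\exp\Big(\int h\,a^\dagger a\,ds\Big)\psi(t)\Big\rangle\le C\exp\int(e^{h}-1)\,d_t^2\,ds .
\label{expmom}
\end{equation}
Hardy's inequality, $\int_{-\infty}^0(\int_{-\infty}^s|g|\,ds')^2ds\le4\sigma_1^2$, shows that $\int_{-\infty}^0d_t^2\,ds\le C$. Young's inequality shows that $\int d_t^2\,ds\le C(1+t)^2$. We choose $h=(1+t)^{-2}$ for $s>0$ and $h=2+(1+t)^{-2}$ for $s<0$. The right-hand side of Eq.~(\ref{expmom}) is then bounded uniformly in $t$. Since $-2\gamma\theta$ is at most $2$ for $s<0$ and is negative for $s>0$, every norm $\|N^\nu\Theta\psi(t)\|$ grows at most as a power of $t$. Hence $\phi$ is normalizable and has finite moments of $N$ of all orders.

With $W=V_\gamma\Phi$, we now have
\begin{equation}
(z-\cL_\gamma)\Phi=i\eta\chi_k,\qquad (z-p^2-B)\phi=W,\qquad \tau(k,\eta)=\langle\chi_k,W\rangle .
\label{eqs}
\end{equation}
The second equation can be written as $\phi(x)=\int G_z(x,x')W(x')\,dx'$, with
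\begin{equation}
G_z(x,x')=-\frac12\int_{|x-x'|}^{x+x'}\exp\big(iy\sqrt{z-B}\big)\,dy .
\end{equation}
The operator $-iB$ generates a contraction semigroup. By von Neumann's inequality \cite{SzNagy}, any function $h$ that is bounded and analytic in the upper half plane therefore obeys $\|h(z-B)\|\le\sup|h|$. In that half plane, $|e^{iy\sqrt\zeta}|\le1$ and $|e^{iy\sqrt\zeta}-e^{iy\sqrt{\zeta'}}|\le y|\zeta-\zeta'|^{1/2}$. With $x_<=\min(x,x')$ and $\Delta=|z-z'|^{1/2}$, we obtain
\begin{equation}
\|G_z\|\le x_<,\qquad\|\partial_xG_z\|\le1,\qquad\|G_z-G_{z'}\|\le\min(2x_<,\Delta xx').
\label{G}
\end{equation}
These bounds hold whatever energy the phonons have supplied or removed.

We characterize the state by the finite quantities
\begin{equation}
f=\|F\Phi\|,\qquad n=\|N_w^{1/2}\Phi\|,\qquad Y=\sup_x\|\partial_x\Phi(x)\|,\qquad I=\int\|W(x)\|\,dx .
\end{equation}
We also write $n(x)=\|N_w^{1/2}\Phi(x)\|$ and $D=|U|+|F|$. Equations (\ref{field}) and (\ref{G}) give
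\begin{equation}
Y\le1+I,\qquad\|\Phi(x)\|\le xY,\qquad\|W(x)\|\le CD\|\Phi(x)\|+C|F|\,n(x).
\label{basic}
\end{equation}
Separating the regions where $|F|<\epsilon$ and $|F|\ge\epsilon$, we have
\begin{equation}
\int D\|\Phi(x)\|\,dx\le Y\int_{|F|<\epsilon}xD\,dx+\frac{\|D\|}{\epsilon}f .
\end{equation}
The integral multiplying $Y$ tends to zero with $\epsilon$, because $xD$ is integrable and $D=0$ almost everywhere on the set where $F=0$. So, for each $0<\delta\le1/2$, there is a constant $C_\delta$ such that $I\le\delta(1+I)+C_\delta(f+n)$. It follows that
\begin{equation}
I\le2\delta+2C_\delta(f+n).
\label{I}
\end{equation}
Next, $\|\phi(x)\|\le xI$ implies $\|F\chi_k\|\le f+\|xF\|\,I$. The left-hand side has a positive minimum on $0\le k\le k_0$. Taking $\delta$ small enough in Eq.~(\ref{I}), we conclude that
\begin{equation}
f+n\ge c,\qquad Y\le C(f+n).
\label{fn}
\end{equation}

Equations (\ref{decay}), (\ref{basic}), and (\ref{fn}) give $\|W(x)\|\le C(f+n)(1+x)^{-2}+C(1+x)^{-3}n(x)$. Since $\int n(x)^2dx=n^2$, we find
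\begin{equation}
\int\min(x,R)\|W(x)\|\,dx\le C(f+n)\ln(2+R),\qquad
\int_R^\infty\!\sqrt x\,\|W(x)\|\,dx\le\frac{C(f+n)}{\sqrt R}
\label{Wint}
\end{equation}
for $R>0$. In particular, $\|\phi(x)\|\le C(f+n)\ln(2+x)$.

We split off the real first Born term by writing
\begin{equation}
\tau=\tau_1+\tau_2,\qquad\tau_1=\int U\chi_k^2\,dx,\qquad\tau_2=\langle\chi_k,W_1\rangle,\qquad W_1=U\phi+FX_\gamma\Phi .
\end{equation}
For any real function $\xi(x)$ we have $\langle\xi,FX_\gamma\Phi\rangle=\langle F\xi,a[g/j]\Phi\rangle$, and so
\begin{equation}
|\langle\xi,W_1\rangle|\le C(f+n)\Big[\int\frac{|\xi|\ln(2+x)}{(1+x)^3}\,dx+\|F\xi\|\Big].
\label{xi}
\end{equation}
The choice $\xi=\chi_k$, with $|\chi_k|\le x$, gives
\begin{equation}
|\tau_2|\le C(f+n).
\label{upper}
\end{equation}

Finally, Eq.~(\ref{eqs}) gives $\langle\phi,(z-p^2-B)\phi\rangle=\langle\Phi,V_\gamma\Phi\rangle-\tau$. Taking the imaginary part and using Eq.~(\ref{nonherm}), we obtain the balance inequality
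\begin{equation}
-\im\tau\ge\eta\|\phi\|^2+\frac\gamma2n^2-8\gamma\sigma_1^2f^2 .
\label{balance}
\end{equation}
It is a form of the virial estimate for the phonon number \cite{HS,FM,Moller}. At strong coupling its last term is not small, and it is useful only if $n$ is much larger than $f$.

\subsection{Lower bound on the phonon production}
\label{sec:C}

We now show that $\ell$ and $\gamma$ can be chosen so that
\begin{equation}
n\ge\kappa f,\qquad\kappa=\max(1,6\sigma_1),
\label{key}
\end{equation}
for all $0<k\le k_0$ and $0<\eta\le1/\ell$. The physical reason is that a force acting on the surface radiates steadily, so that the number of phonons in the window grows with $\ell$. Similar use of the pull-through formula is familiar from proofs that ground states are absent in infrared-singular models \cite{DG}.

Suppose that $n<\kappa f$, and put $v=F\Phi$. Equation (\ref{fn}) then gives $f\ge c$ and $Y\le Cf$. The function $F$ commutes with every term of $\cL_\gamma$ except $p^2$, so that
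\begin{equation}
(z-\cL_\gamma)v=i\eta F\chi_k+2F'\partial_x\Phi+F''\Phi .
\end{equation}
Therefore
\begin{equation}
\|v\|=f,\qquad\|N_w^{1/2}v\|\le Cf,\qquad\|(z-\cL_\gamma)v\|\le Cf .
\label{v}
\end{equation}

We use the resolvent
\begin{equation}
\mathcal R(\omega)=(z-\omega+i/\ell-\cL_\gamma)^{-1}=-i\int_0^\infty e^{i(z-\omega)t-t/\ell}K_t\,dt,
\end{equation}
whose norm is at most $2\ell$. For any state $u$, the Plancherel theorem gives
\begin{equation}
\int\|\mathcal R(\omega)u\|^2d\omega=2\pi\int_0^\infty e^{-2(\eta+1/\ell)t}\|K_tu\|^2dt\le2\pi\ell\|u\|^2 .
\label{planch}
\end{equation}

The first step is to show that $\mathcal R(\omega)v$ has a large weight in a fixed frequency interval. Equations (\ref{normrate}), (\ref{Ngrowth}), and (\ref{v}) give $\|K_tv\|^2\ge(1-C\gamma\ell^3)f^2$ for $0\le t\le\ell$. We set $\gamma=c_0/\ell^3$, with $c_0$ so small that Eq.~(\ref{param}) holds and that this lower bound is at least $f^2/2$. Then
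\begin{equation}
\int\|\mathcal R(\omega)v\|^2d\omega\ge\pi f^2\int_0^\ell e^{-4t/\ell}dt\ge\frac34\ell f^2 .
\end{equation}
For high frequencies we use the identity $\omega\mathcal R(\omega)v=\mathcal R(\omega)(z+i/\ell-\cL_\gamma)v-v$. With Eqs.~(\ref{v}) and (\ref{planch}), it shows that the region $|\omega|>\omega_*\ge1$ contributes at most $C\ell f^2/\omega_*$. We can therefore fix $\omega_*$, \emph{independently of} $\ell$, so that
\begin{equation}
\int_{-\omega_*}^{\omega_*}\|\mathcal R(\omega)v\|^2d\omega\ge\frac12\ell f^2 .
\label{weight}
\end{equation}

The second step relates this weight to $n$. Let $y(s)=\sqrt{w(s)}\,a(s)\Phi$, so that $\int\|y\|^2ds=n^2$. We apply $a(s)$ to the first of Eqs.~(\ref{eqs}) and use $a(s)\chi_k=0$ and
\begin{equation}
[a(s),\cL_\gamma]=(-i\partial_s-i\gamma w)\,a(s)+jgF .
\end{equation}
The result, in the sense of distributions in $s$, is
\begin{equation}
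(z-\cL_\gamma+i\partial_s)\,y=g_*v+y_1,\qquad g_*=\sqrt w\,jg,\qquad y_1=i\Big(\frac{w'}{2w}-\gamma w\Big)y .
\end{equation}
Here $\int\|y_1\|^2ds\le n^2/\ell^2$. We take the unitary Fourier transform in $s$, denoted by a hat, which replaces $i\partial_s$ by $-\omega$. Applying $\mathcal R(\omega)$ then gives
\begin{equation}
\hat g_*(\omega)\mathcal R(\omega)v=\Big[1-\frac i\ell\mathcal R(\omega)\Big]\hat y(\omega)-\mathcal R(\omega)\hat y_1(\omega).
\end{equation}
The bracket has norm at most $3$, and $\|\mathcal R\|\le2\ell$. Hence
\begin{equation}
\int|\hat g_*(\omega)|^2\,\|\mathcal R(\omega)v\|^2d\omega\le(3n+2n)^2=25n^2 .
\label{number}
\end{equation}

As $\ell\to\infty$, the factor $\sqrt w\,j$ stays bounded and tends to $1$ at each $s$. Since $g$ is integrable, $\hat g_*$ tends uniformly to $\sqrt S$. Let $S_*>0$ be the minimum of $S$ on $[-\omega_*,\omega_*]$. For large $\ell$ we have $|\hat g_*|^2\ge S_*/2$ on this interval, and Eqs.~(\ref{weight}) and (\ref{number}) yield
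\begin{equation}
n^2\ge\frac{S_*\ell}{100}f^2 .
\end{equation}
For $\ell>100\kappa^2/S_*$ this contradicts $n<\kappa f$. The required size of $\ell$ does not depend on $k$ or $\eta$, so Eq.~(\ref{key}) is proved.

From now on $\ell$ and $\gamma$ keep these values and are absorbed into the constants. Equations (\ref{balance}) and (\ref{key}) give
\begin{equation}
-\im\tau\ge\eta\|\phi\|^2+\frac\gamma4n^2 .
\label{coercive}
\end{equation}
By Eqs.~(\ref{upper}) and (\ref{key}), the left-hand side is at most $Cn$. A quantity quadratic in $n$ is thus bounded by one linear in $n$. Together with Eq.~(\ref{fn}), this gives
\begin{equation}
c\le n\le C,\qquad f\le C,\qquad|\tau_2|\le C,
\label{uniform}
\end{equation}
uniformly as $\eta\to0$ and $k\to0$. No resonance can therefore enhance the weighted wave function without limit.

\subsection{Limit of real and low energies}
\label{sec:D}

We compare the states at $z=k^2+i\eta$ and $z'=k'^2+i\eta'$, marking the second by a prime. Let $\cT$ be complex conjugation in the $(x,\omega)$ representation. It commutes with $\cL$ and sends $a(s)$ to $a(-s)$. Since $\theta$ is odd, it transforms $B$ into $B^\dagger$ and $V_\gamma$ into $V_\gamma^\dagger$. Consequently,
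\begin{equation}
\cT\Phi'=\chi_{k'}+G_{z'}^\dagger\cT W',\qquad\langle\cT\Phi',W\rangle=\langle\cT W',\Phi\rangle .
\end{equation}
Inserting the first relation and $\Phi=\chi_k+G_zW$ into the second, we get
\begin{equation}
\langle\chi_{k'},W\rangle-\langle\chi_k,W'\rangle=\langle\cT W',(G_z-G_{z'})W\rangle .
\end{equation}
The Born terms cancel on the left. A rearrangement gives
\begin{equation}
\tau_2-\tau_2'=\langle\chi_k-\chi_{k'},W_1+W_1'\rangle+\langle\cT W',(G_z-G_{z'})W\rangle .
\label{diff}
\end{equation}

Let $\Delta=|z-z'|^{1/2}\le1/2$. From $\chi_k=\int_0^x\cos ky\,dy$ we have $|\chi_k-\chi_{k'}|\le\min(2x,\Delta^2x^3)$. By Eqs.~(\ref{xi}) and (\ref{uniform}), the first term of Eq.~(\ref{diff}) is then at most $C\Delta|\ln\Delta|$ in modulus.

For the second term we put $R=1/\Delta$. According to Eq.~(\ref{G}), the norm of $G_z-G_{z'}$ is at most $2\sqrt{xx'}$ when both $x$ and $x'$ exceed $R$, and at most $2\Delta\min(x,R)\min(x',R)$ otherwise. Equation (\ref{Wint}) bounds the two contributions by $C\Delta$ and $C\Delta\ln^2\Delta$, respectively. Thus
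\begin{equation}
|\tau_2-\tau_2'|\le C\Delta\ln^2\Delta .
\label{holder}
\end{equation}
This proves that the limit $\tau(k)$ of Eq.~(\ref{tau}) exists, and that $\tau_2(k)$ has a finite limit $\tau_2(0)$, with
\begin{equation}
\tau_2(k)=\tau_2(0)+O(k\ln^2k).
\label{tau0}
\end{equation}

It remains to separate the elastic part of the flux in Eq.~(\ref{coercive}). Let $\phi_0$ and $W_0$ be the vacuum components of $\phi$ and $W$. Since $B\Omega=0$, we have $\eta\|\phi\|^2\ge\eta\|\phi_0\|^2=-\im\langle W_0,G_zW_0\rangle$. By the estimate just used, replacing $z$ by $k^2$ in this scalar kernel changes the result by $O(\sqrt\eta\ln^2\eta)$. At real energy, $-\im G_{k^2}(x,x')=k\chi_k(x)\chi_k(x')$. Therefore $\eta\|\phi_0\|^2\to k|\tau(k)|^2$ as $\eta\to0$. Equations (\ref{coercive}) and (\ref{uniform}) now give
\begin{equation}
c\le-\im\tau(k)-k|\tau(k)|^2\le C .
\label{twosided}
\end{equation}

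\section{Results and discussions}
\label{sec:results}

We first state the consequences for a single collision. We then turn to the decay rates of a gas and to the limits of the treatment.

\subsection{Threshold law}

Equations (\ref{P}) and (\ref{twosided}) show that, for every $k_0$, there are positive constants $c$ and $C$ such that
\begin{equation}
ck\le P(k)\le Ck\qquad(0<k\le k_0).
\label{main1}
\end{equation}
The Born term $\tau_1$ is real, and Eq.~(\ref{decay}) gives $\tau_1=O(|\ln k|)$ as $k\to0$. Combining this with Eqs.~(\ref{P}) and (\ref{tau0}), we obtain
\begin{equation}
P(k)=4bk+O(k^2\ln^2k),\qquad b=-\im\tau_2(0),\qquad 0<b<\infty .
\label{main2}
\end{equation}
The positivity of $b$ follows from Eq.~(\ref{main1}). Equations (\ref{main1}) and (\ref{main2}) are our main results. They hold for every potential and coupling function described in Sec.~\ref{sec:model} and for every spectrum that obeys Eq.~(\ref{bath}). If $U$ falls off as $x^{-4}$, as the retarded potential does, then $\tau_1$ also converges, and $\tau(0)$ is a finite complex scattering length.

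The upper bound shows that strong coupling cannot defeat quantum reflection. Every adsorption event is inelastic, so the sticking probability is at most $\mathrm{const}\times\sqrt E$. The regularity at threshold that was assumed in Ref.~\cite{Brenig} is replaced here by Eq.~(\ref{holder}), which we derived from the Hamiltonian.

The lower bound shows that the surface never reflects perfectly. Reference \cite{CZ} starts from the Hamiltonian (\ref{H}) with ohmic phonons, keeps only the incident state and one bound level, and applies a variational approximation. For neutral atoms it predicts a suppression by a factor $\exp(-\sqrt{E_0/E})$, with a constant $E_0$, and then unit reflectivity below a critical energy. That mechanism relies only on the low-frequency phonons, which are fully retained in Eq.~(\ref{debye}). Equation (\ref{main1}) shows that neither feature occurs in the reflectivity of the untruncated model.

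The law also has no exceptional potentials. To second order in $F$, the inelastic probability is
\begin{equation}
P^{(2)}(k)=4\pi k\,\langle F\psi_k,S(k^2-H_A)F\psi_k\rangle,
\label{golden}
\end{equation}
where $\psi_k$ is the continuum state of $H_A$ with asymptotic amplitude $1/k$. If $U$ has a level exactly at the dissociation threshold, $\psi_k$ grows as $1/k$ near the surface, and $P^{(2)}$ diverges as $1/k$. The exact probability still obeys Eq.~(\ref{main2}), for any nonzero coupling.

\subsection{Decay rates of free states}
\label{sec:rates}

We now restore $\hbar$ and $m$. Consider, as in Ref.~\cite{LeKien}, a dilute gas in a large box of length $L$. An atom with energy $E=\hbar^2k^2/2m$ strikes the surface $\hbar k/2mL$ times per unit time. The rate per atom of inelastic collisions is therefore
\begin{equation}
\Gamma(E)=\frac{\hbar k}{2mL}P(k).
\label{rate}
\end{equation}
When $P$ is replaced by $P^{(2)}$, this is the sum $G_f+Q_f$ of the adsorption, heating, and cooling rates of Ref.~\cite{LeKien}. The exact rate tends to $4bE/\hbar L$ at low energy.

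For a gas at temperature $T_0$, we average over the distribution $e^{-E/k_BT_0}/\sqrt{\pi k_BT_0E}$, whose mean energy is $k_BT_0/2$. Using Eq.~(\ref{main2}), and $P\le1$ in the tail of the distribution, we find
\begin{equation}
\Gamma_{T_0}=\frac{2b\,k_BT_0}{\hbar L}\Big[1+O\big(\sqrt{T_0}\,\ln^2T_0\big)\Big]\qquad(T_0\to0).
\label{thermal}
\end{equation}
The surface temperature and the coupling strength enter the leading term only through $b$. The $\sqrt{T_0}$ dependence reported in Ref.~\cite{LeKien} corresponds to a constant $P$, and it cannot persist to the lowest temperatures.

The bound $P\le1$ also shows that a treatment to all orders is needed for real surfaces. At any $T_0$ it gives
\begin{equation}
\Gamma_{T_0}\le\frac1L\sqrt{\frac{k_BT_0}{2\pi m}} .
\end{equation}
For cesium ($m=2.21\times10^{-25}$ kg) with $L=1$ mm and $T_0=400$ $\mu$K, the right-hand side is $63$ s$^{-1}$. The second-order rates quoted for these parameters are of order $10^4$ s$^{-1}$ \cite{LeKien}, about two orders of magnitude above the rate at which atoms reach the surface. Cesium on silica at room temperature thus lies outside the range of second-order theory, and the ratio of adsorption to heating found at that order need not be the true one.

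\subsection{Range of validity}

Our results concern the total inelastic probability. They bound adsorption, heating, and cooling separately from above, but they do not say how $b$ is shared among these processes. In particular, we have not proved a lower bound on adsorption alone. The constants in the proof are crude, and we do not obtain a numerical value of $b$. For cesium on silica the length $2mC_3/\hbar^2$ of the van der Waals tail is about $40$ $\mu$m, so we expect the asymptotic form (\ref{thermal}) to set in only far below the temperatures of magneto-optical traps.

The interaction is linear in the surface displacement, as in Refs.~\cite{LeKien,CK,CZ}. The positivity of $S$ was used only on the interval $[-\omega_*,\omega_*]$, but it is essential to the argument. We therefore do not cover $T=0$ or a strictly sharp Debye edge, although the rounding of the edge and the tail beyond it may be arbitrarily small. Charged particles violate Eq.~(\ref{decay}), and membranes with a divergent mean-square displacement \cite{membrane} violate Eq.~(\ref{bath}).

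\section{Conclusions}
\label{sec:summary}

We have analyzed the collision of a slow atom with a warm surface to all orders in the atom--phonon coupling. A change of weights in the phonon space turns the escape of phonons into a damping term without altering the elastic amplitude. An atom near the surface must produce phonons at a rate bounded from below, and so this damping controls the weighted wave function at every coupling strength. As a result, the inelastic probability is strictly positive at every incident energy and equals $4bk+O(k^2\ln^2k)$ at threshold, with $0<b<\infty$. Under the stated conditions, neither strong coupling, nor gapless ohmic phonons, nor a level at the dissociation threshold changes this law, and the total decay rate of a sufficiently cold gas is proportional to its temperature.

\end{document}
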